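\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{Counting ducks on the two-torus:\\ nongeneric systems and disconnected slow curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a slow-fast system on the two-torus have a connected slow curve with $2N$ nondegenerate folds. We prove that for all small values of the time-scaling parameter it has at most $2N$ cycles making one turn in the slow direction, counted with multiplicity. Previously this was known for generic systems. If the projection of the slow curve to the slow circle leaves $m\ge2$ gaps, we obtain the sharp bound $2(N-m+1)$ for almost every system. For two gaps, every bound in terms of $N$ fails on a locally residual set. No such bound holds for any non-integer rational rotation number either.
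\end{abstract}

{\small 2020 Mathematics Subject Classification: 34E17, 34C07, 37E10.

Keywords: slow-fast systems, canards, limit cycles, Poincar\'e map, Schwarzian derivative.}

\section{Introduction}
We study slow-fast systems
\begin{equation}\label{eq:main}
\begin{cases}\dot x=f(x,y,\ep)\\ \dot y=\ep g(x,y,\ep)\end{cases}
\qquad (x,y)\in\bbR^2/(2\pi\bbZ^2),
\end{equation}
where $f,g\in C^\infty$, $g>0$, and $\ep>0$ is small. The set $M=\{f(x,y,0)=0\}$ is the \emph{slow curve}. Trajectories are called \emph{canards} if they follow both its repelling and its attracting part over distances that stay bounded below as $\ep\to0$. A \emph{one-turn cycle} is a closed trajectory that goes once around the $y$-circle.

In the plane, canard cycles normally need a second parameter. Guckenheimer and Ilyashenko~\cite{GI} found a family on the torus in which $\ep$ alone produces them, and Schurov~\cite{S1} extended this to convex slow curves. The closest predecessor of our work is the theorem of Schurov~\cite{S2,S3} on connected slow curves that lie in the fundamental square and have $2N$ folds. It says that a generic such system has at most $2N$ one-turn limit cycles, and that this bound is sharp. Genericity there includes conditions on the mutual position of the folds and on integrals of $f_x$ along arcs of $M$. Later Schurov and Solodovnikov~\cite{SS} obtained arbitrarily many cycles with half-integer rotation number from a convex slow curve. They conjectured that their mechanism also works for disconnected slow curves. Slow curves without folds were treated by Huzak and Jard\'on-Kojakhmetov~\cite{HJ}.

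We assume only that the folds are nondegenerate. Call the system \emph{admissible} if $M\neq\varnothing$ and at every point of $M$ either $f_x\ne0$ or $f_{xx}f_y\neq0$. The points of $M$ with $f_x=0$ are the \emph{folds}; let $2N$ be their number. The components of the complement of the projection of $M$ to the $y$-circle are the \emph{gaps}; let $m$ be their number. For $m\ge1$ the closed arcs between the gaps are called \emph{blocks}. The systems of~\cite{S2,S3} have $m=1$.

\begin{theorem}\label{thm:main}
Every admissible system with $m=1$ has the following properties.
\begin{enumerate}
\item[(a)] For all small $\ep$ it has at most $2N$ one-turn cycles, counted with multiplicity.
\item[(b)] There is $k$, $1\le k\le N$, such that for all small $\ep$ there are at most $2k$ distinct one-turn cycles. On a sequence of $\ep$-intervals accumulating at zero, the closed trajectories are exactly $k$ attracting and $k$ repelling hyperbolic one-turn cycles.
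\item[(c)] If only one fold lies over each end of the block, the intervals can be chosen so that all these cycles are canards. If $\int f_x\,dy\ne0$ along the contour of each fold lying over the interior of the block (see section~\ref{sec:poincare}), the areas of their basins are bounded away from zero.
\end{enumerate}
\end{theorem}

In (a) and (b) the curve $M$ may be disconnected, any number of folds may have the same coordinate $y$, and integrals along contours may vanish or coincide. Part (c) recovers the other two conclusions of~\cite[Theorem~1.1]{S3} under explicit conditions; we do not claim them without these conditions.

For $m\ge1$ choose nonzero smooth functions $\chi_1(y),\dots,\chi_{2m}(y)\ge0$, one supported inside each gap and one inside each block. Put
\begin{equation}\label{eq:family}
f_\mu=f\cdot\exp\sum_i\mu_i\chi_i(y),\qquad \mu\in\bbR^{2m}.
\end{equation}
All systems of this family have the same slow curve.

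\begin{theorem}\label{thm:gaps}
Let the system be admissible.
\begin{enumerate}
\item[(a)] If $m=0$, then for all small $\ep$ all closed trajectories are hyperbolic and there are at most $2N+N_0$ of them. Here $N_0$ is the number of components of $M$ without folds.
\item[(b)] If $m\ge1$, then for Lebesgue almost every $\mu$ and all $\ep<\ep_0(\mu)$ the system with $f_\mu$ in place of $f$ has at most $2(N-m+1)$ one-turn cycles, counted with multiplicity.
\item[(c)] For all $N\ge m\ge1$ there is a system for which the bound in (b) is attained, for almost every small $\mu$, on a sequence of $\ep$-intervals accumulating at zero.
\end{enumerate}
\end{theorem}

A connected slow curve has $m\le1$. It also has $N_0=0$, because it contains both attracting and repelling points. Hence \emph{the bound $2N$ holds for every admissible system with a connected slow curve}.

The last theorem shows that ``almost every'' cannot be replaced by ``every'', or even by ``topologically generic'', and that no other number of turns can be allowed. By an \emph{oval} we mean a contractible component of $M$ with two folds.

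\begin{theorem}\label{thm:many}
Let $l$ be any positive integer.
\begin{enumerate}
\item[(a)] There is a nonempty open set of admissible systems with two ovals, $N=m=2$, in which a residual subset of systems have at least $l$ hyperbolic one-turn canard cycles on a sequence of $\ep$-intervals accumulating at zero.
\item[(b)] There is a nonempty open set of admissible systems with one oval, $N=m=1$, with the following property. For every rational $p/q\notin\bbZ$, each of them has at least $l$ hyperbolic canard cycles with rotation number $p/q \bmod 1$ on a sequence of $\ep$-intervals accumulating at zero.
\end{enumerate}
\end{theorem}

Part (a) confirms that the mechanism of~\cite{SS} works for disconnected slow curves. The case $q=2$ of (b) is due to~\cite{SS}, and the case $m=1$ of Theorem~\ref{thm:gaps}(c) is due to~\cite{S2,S3}.

Several ideas below are borrowed. Contours, the use of Rolle's theorem, the monotonicity in $\ep$ and the staircase construction come from~\cite{GI,S1,S2,S3}. The Riccati model of a fold is classical~\cite{MR}, and so are the integral formulas for the first three derivatives of a Poincar\'e map~\cite{L}. The local problem of a planar canard cycle whose jump meets one fold, including the case of a vanishing integral, was studied by De Maesschalck, Dumortier and Roussarie~\cite{D1,D2}. We do not use their results, since our jumps may meet any number of folds.

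Section~\ref{sec:descr} explains the argument informally, and section~\ref{sec:poincare} collects the rough asymptotics of the Poincar\'e map. In section~\ref{sec:count} we derive Theorem~\ref{thm:main} from a lemma on inflection points, which is proved in section~\ref{sec:infl}. Section~\ref{sec:gaps} contains the upper bounds of Theorem~\ref{thm:gaps}, and section~\ref{sec:farms} contains the examples.

\section{Informal description}\label{sec:descr}
Nothing in this section is used in the proofs. Throughout the paper $x$ is drawn vertically and $y$ increases to the right.

Over a block, a trajectory first follows repelling arcs of $M$, then jumps, and from then on follows attracting arcs. The later it jumps, the larger the derivative of the Poincar\'e map $P$ is. As the initial point runs around the circle, the place of the jump moves back and forth, and it turns once at each fold. This suggests that $\log P'$ has $2N$ extrema.

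The leading term of $\log P'$ does not exclude small oscillations near these extrema. In a generic system they would be harmless, because $\log P'$ is far from zero there. We show that they do not occur. To do so, we use the \emph{time} of the jump as a coordinate on the set of trajectories. In this coordinate, a passage near a fold contributes terms of definite sign to the second derivative and to the Schwarzian derivative.

With several gaps there is a new effect. A trajectory may pass from an attracting arc to a repelling one across a gap, if the phase it accumulates in the gap is exponentially close to a resonant value. For almost every system only one gap is resonant at a time. We cut the torus there, and each trajectory again has a single jump. On the other hand, a perturbation of size $O(\ep)$ makes two gaps resonant together, and this leads to the residual set.

\section{Poincar\'e map}\label{sec:poincare}
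Division by $g$ preserves admissibility, so we work with the equation
\begin{equation}\label{eq:ode}
\ep\,dx/dy=f(x,y,\ep).
\end{equation}
The fast time is $t=y/\ep$. Let $\Ga_y$ be the vertical circle over $y$. The value $y$ is \emph{regular} if $\Ga_y$ contains no fold. Over an interval of regular values, $M$ consists of attracting ($f_x<0$) and repelling ($f_x>0$) \emph{branches}. Two branches end at a \emph{right} fold ($f_{xx}f_y>0$), and two begin at a \emph{left} fold ($f_{xx}f_y<0$). The \emph{reflection} $(x,y)\mapsto(-x,-y)$ replaces $f$ by $f(-x,-y,\ep)$. It interchanges attracting with repelling, and right with left.

We argue with sequences of solutions of~\eqref{eq:ode} along which $\ep\to0$, and omit the index. An assertion holds for all small $\ep$ and all solutions as soon as every sequence has a subsequence on which it holds. We therefore pass to subsequences freely. The letters $c,C$ denote positive constants.

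We use Tikhonov's theorem~\cite{T} in the following form. Let $[y_1,y_2]$ consist of regular values, and let $x(y_1)$ tend to a point in the basin of an attracting zero of $f(\cdot,y_1,0)$. Then $x$ tends to the branch through this zero, uniformly on compact subsets of $(y_1,y_2]$.

A sequence is \emph{stable} over an interval if it converges locally uniformly to an attracting branch over each open subinterval of regular values in the projection of $M$. \emph{Unstable} sequences are defined in the same way with repelling branches.

\begin{lemma}\label{lem:trap}
Let $(y_1,y_2)$ lie in the projection of $M$. Suppose $x(y_1)\to z$, where $(z,y_1)$ is neither a repelling point of $M$ nor a left fold. Then the sequence is stable over $(y_1,y_2)$, and the branches it follows depend only on $(z,y_1)$.
\end{lemma}
\begin{proof}
Let $y_1=0$. If $z$ is an attracting zero, the solution is trapped in a thin horizontal strip around $z$ for $0\le y\le\delta$.

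Otherwise we may assume that $f(\cdot,0,0)\ge0$ near $z$. Let $z'$ be the first point above $z$ that is an attracting zero or a left fold. It exists, because $\Ga_0$ contains a left fold or a simple zero, and the first simple zero above $z$ is attracting. Put $x^*=z'$ if $z'$ is a fold, and take $x^*$ slightly above $z'$ otherwise. For suitable $\eta,\delta,C$ we have
\[
f(z-\eta,y,\ep)>0\quad(0\le y\le\delta),\qquad f(x^*,y,\ep)<0\quad(C\ep\le y\le\delta).
\]
The solution does not reach $z'$ in fast time $C$, since $z'$ is an equilibrium of the limiting fast flow. So it is trapped between $z-\eta$ and $x^*$ for $0\le y\le\delta$.

In both cases the trap contains exactly one zero of $f(\cdot,y,0)$ for $0<y\le\delta$, and this zero is attracting. By Tikhonov's theorem the solution follows its branch up to the next nonregular value $y_3$.

To continue by induction, we check that $x(y_3)$ tends to the endpoint $z_3$ of this branch. For a simple zero this follows from trapping. Let $z_3$ be a right fold, say with $f_{xx}>0$. For any small $\eta$, the solution is trapped between $z_3-\eta$ and $z_3$ from some fixed $y<y_3$ up to $y_3-C\ep$. In the remaining fast time $C$ it moves by $O(\eta)+o(1)$.
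\end{proof}

Let $m\ge1$. Choose a circle $\Ga$ over a gap, and shift $y$ so that $\Ga=\Ga_{\pm\pi}$. For the solution with $x(-\pi)=u$ put
\[
P(u)=x(\pi),\qquad X(y)=\frac{\partial x(y)}{\partial u}=\exp\frac1\ep\int_{-\pi}^yf_x\,dy,\qquad L(u)=\log P'(u).
\]
We regard $P$ both as a map of $\bbR$ and as a map of $\Ga$. Along a solution,
\begin{equation}\label{eq:fX}
\frac d{dy}\,\frac fX=\frac{f_y}X .
\end{equation}
Over a compact part of a gap, this shows that $\log|f/X|$ has bounded derivative. Hence the transition maps over such a part have derivatives bounded above and below. Since $\ep\log X$ is uniformly Lipschitz in $y$, it changes by $o(1)$ over a whole gap, uniformly in the solution.

\begin{definition}
A sequence of solutions has a \emph{jump at $y_0$} if it is unstable over $(-\pi,y_0)$ and stable over $(y_0,\pi)$. The union $Z$ of the branches it follows is its \emph{contour}. A sequence $\ep\to0$ is \emph{tame} (for $\Ga$) if every sequence of solutions taken along a subsequence of it has a further subsequence with a jump.
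\end{definition}

Over one block $[\alpha,\omega]$ a jump always exists. Indeed, pass to a subsequence converging on a countable dense set of regular values. Let $y_0$ be the infimum of those values at which the limit is not a repelling point, or $y_0=\omega$ if there are none. Then apply Lemma~\ref{lem:trap} and its reflection. In particular, \emph{for $m=1$ every sequence is tame}.

For a sequence with a jump, dominated convergence gives
\begin{equation}\label{eq:H}
\ep\log X(y)\to H(y):=\int_{Z\text{ over }[-\pi,y]}f_x\,dy\qquad\text{uniformly in }y.
\end{equation}
The same formula holds between any two vertical circles. The function $H$ is constant on gaps. On blocks it strictly increases to the left of $y_0$ and strictly decreases to the right.

Let $F$ be a right fold over an interior point $y_0$ of a block. A sequence is \emph{attached to $F$} if it converges to the repelling branch ending at $F$ uniformly on some closed interval $[y_0-\delta,y_0]$. For left folds the definition is reflected. If $m=1$, Lemma~\ref{lem:trap} shows that all sequences attached to $F$ have the same contour. This is the \emph{contour of $F$} in Theorem~\ref{thm:main}.

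Now let $G=(\omega,\alpha)$ be a gap and $\Ga_G$ a fixed circle over it; in the gap of $\Ga$ we take $\Ga_G=\Ga$. Fix $y_1<\omega$ such that $[y_1,\omega)$ is regular. The solutions issuing from the attracting points of $\Ga_{y_1}$ meet $\Ga_G$ at points $a_i(\ep)$. In the reflected way, the repelling branches beginning over $\alpha$ give points $r_j(\ep)\in\Ga_G$. Put
\[
\rho_G(\ep)=\min_{i,j}\operatorname{dist}(a_i,r_j).
\]

\begin{lemma}\label{lem:ref}
For every $\delta>0$ there is $\gamma>0$ such that a sequence stable over $(\omega-\delta,\omega)$ meets $\Ga_G$ within $e^{-\gamma/\ep}$ of some $a_i$. For every $\gamma>0$ there is $\delta>0$ such that a sequence meeting $\Ga_G$ within $O(e^{-\gamma/\ep})$ of $a_i$ is stable over $(\omega-\delta,\omega)$. The reflected statements hold for the $r_j$.
\end{lemma}
\begin{proof}
In the first statement we may take $\delta$ small. The sequence follows the same branch as one of the solutions defining the $a_i$, and so do all solutions between the two. Apply~\eqref{eq:H} from $\Ga_{\omega-\delta/2}$ to $\Ga_G$. For the second statement, the transition map from $\Ga_G$ back to $\Ga_y$, $\omega-\delta\le y\le\omega$, has derivative at most $e^{(C\delta+o(1))/\ep}$. Take $C\delta<\gamma$.
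\end{proof}

\begin{lemma}\label{lem:mon}
Let $m=1$ and $f>0$ over the gap. Then $\partial_\ep P(u)\le-c\ep^{-2}$ for all $u$ and all small $\ep$. In particular, $P(u)-u\to+\infty$ uniformly as $\ep\to0$.
\end{lemma}
\begin{proof}
The equation of variations gives
\begin{equation}\label{eq:deps}
\partial_\ep P=-\ep^{-2}X(\pi)\int_{-\pi}^{\pi}\frac{f-\ep f_\ep}{X}\,dy .
\end{equation}
Put $\Omega=1+1/X(\pi)$. It suffices to bound the integral below by $c\Omega$.

Let $[\alpha,\omega]$ be the block. On its interior $H>\min(0,H(\pi))$. Hence $1/X=o(\Omega)$ uniformly on $[\alpha+\delta,\omega-\delta]$ for any fixed $\delta>0$.

Over $[\omega,\pi]$ the function $f(x,y,0)$ is nonnegative, and $f_y>0$ at its zeros. So there are $A,\delta>0$ with $f_y+Af\ge c$ over $[\omega-\delta,\pi]$. By~\eqref{eq:fX}, the function $V=e^{Ay}f/X$ satisfies $V'\ge c/X$ there. As $V(\omega-\delta)=o(\Omega)$ and $V(\pi)=O(\Omega)$, we get $f/X\ge-o(\Omega)$ and $\int dy/X=O(\Omega)$ on this interval. Moreover, $f/X\ge c/X(\pi)$ on a fixed neighborhood of $\pi$. Thus $[\omega-\delta,\pi]$ contributes at least $c/X(\pi)-o(\Omega)$ to the integral. By reflection, $[-\pi,\alpha+\delta]$ contributes at least $c-o(\Omega)$.
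\end{proof}

\section{Number of cycles}\label{sec:count}
The main analytic step is the following lemma. It is proved in section~\ref{sec:infl}.

\begin{lemma}\label{lem:key}
Let a sequence of solutions with initial values $u$ have a jump at an interior point $y_0$ of a block.
\begin{enumerate}
\item[(i)] If $L'(u)=0$, then a subsequence is attached to a fold over $y_0$. Along it, $L''(u)<0$ if this fold is right, and $L''(u)>0$ if it is left.
\item[(ii)] If $y_0$ is regular and the solutions pass through a fixed point $w\in\Ga_{y_0}\setminus M$, then $L'(u)$ and $f(w)$ have opposite signs for small $\ep$.
\end{enumerate}
\end{lemma}

We count fixed points for all $m\ge1$ at once. The following condition is void for $m=1$.
\begin{itemize}
\item[(B)] Let two different gaps divide the blocks into two groups. Choose a repelling branch over each maximal regular interval of the first group, and an attracting branch over each maximal regular interval of the second. Then the sum of the integrals $\int f_x\,dy$ along the chosen branches is not zero.
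\end{itemize}

\begin{proposition}\label{prop:count}
Assume (B). Along a tame sequence, for small $\ep$ the map $P$ has at most $2(N-m+1)$ fixed points on $\Ga$, counted with multiplicity.
\end{proposition}
\begin{proof}
\emph{Step 1: exceptional arcs.} On a regular circle $\Ga_y$ over a block, mark one point between each two neighboring points of $M$. The marks divide $\Ga_y$ into attracting and repelling arcs. Let $E(y)\subset\Ga$ be the set of initial values of the solutions that meet the closed repelling arcs. By Lemma~\ref{lem:trap} and its reflection, a sequence in $E(y)$ has its jump at $y_0\ge y$, and a sequence outside $\inter E(y)$ has it at $y_0\le y$. Hence $E(y')\subset\inter E(y)$ for fixed $y<y'$ and small $\ep$.

Let $[\alpha_i,\omega_i]$, $1\le i\le m$, be the blocks from left to right. For a small $\delta$ put
\begin{gather*}
W_0=\Ga\setminus\inter E(\alpha_1+\delta),\qquad W_m=E(\omega_m-\delta),\\
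W_i=E(\omega_i-\delta)\setminus\inter E(\alpha_{i+1}+\delta)\quad(0<i<m).
\end{gather*}
These sets are disjoint. Call their components \emph{exceptional arcs}. The set $E(\omega_i-\delta)$ has one component for each fold over $\omega_i$, and similarly for $E(\alpha_i+\delta)$. So the number of exceptional arcs equals the number of folds over the ends of blocks.

On $W_i$, $0<i<m$, every limit value of $\ep L$ is within $O(\delta)$ of one of the finitely many sums in (B). On $W_0$ and $W_m$ it is within $O(\delta)$ of a sum over attracting branches only, or over repelling branches only. So we can fix $\delta$ such that
\begin{equation}\label{eq:exc}
|\ep L|\ge c\quad\text{on all exceptional arcs.}
\end{equation}
Outside these arcs, the jump lies in the interior of a block.

\emph{Step 2: critical points.} By Lemma~\ref{lem:key}(i), the critical points of $L$ outside the exceptional arcs are nondegenerate. We claim that their number is at most the number of folds over interior points of blocks.

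Otherwise two sequences of distinct critical points are attached to the same fold $F$, say a right one over $y_0$. Both consist of strict local maxima. The solutions in the thin strip between them are attached to $F$ too, and one of them gives a local minimum of $L$. It tends to $F$ at $y_0$, so by Lemma~\ref{lem:trap} its jump is at $y_0$. It is not attached to any other fold over $y_0$. Lemma~\ref{lem:key}(i) then gives $L''<0$ at this minimum, which is impossible.

\emph{Step 3: zeros of $L$.} By Lemma~\ref{lem:key}(ii), $L'>0$ at the lower end of each component of $E(y)$, and $L'<0$ at the upper end. Call an exceptional arc \emph{turning} if $L'$ has opposite signs at its ends. For $0<i<m$, some component of $E(\omega_i-\delta)$ contains components of $E(\alpha_{i+1}+\delta)$. The first and the last component of $W_i$ in it are not turning.

Call the turning arcs and the critical points of Step~2 \emph{cuts}. There are at least two and at most $2N-2(m-1)$ of them. On an open arc $J$ between consecutive cuts, $L'$ has one sign outside the exceptional arcs. In view of~\eqref{eq:exc}, $L$ has at most one zero in $\overline J$. A zero inside $J$ is simple. A zero at a cut is double, and it belongs to the closures of two such arcs. So $L$ has at most $2(N-m+1)$ zeros, counted with multiplicity.

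All fixed points of a circle diffeomorphism are zeros of the same periodic function $P(u)-u-2\pi j$. Rolle's theorem on the circle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:count} with $m=1$. Changing the sign of $x$ if necessary, assume that $f>0$ over the gap.

(b) Let $K$ be the upper limit, as $\ep\to0$, of the number of distinct fixed points. By Lemma~\ref{lem:mon}, $P(0)\in2\pi\bbZ$ for arbitrarily small $\ep$, so $1\le K\le2N$. Take an arbitrarily small $\ep_*$ with $K$ fixed points. Each of them is a sign change, a strict local maximum or a strict local minimum of $P(u)-u-2\pi j$.

This function is strictly monotone in $\ep$. When $\ep$ moves from $\ep_*$, the sign changes persist. In one direction each maximum gives at least two zeros, and in the other direction each minimum does. So on one side of $\ep_*$ there are at least $K$ zeros, and therefore exactly $K$.

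The zero set is locally a graph $\ep=\ep(u)$, and multiple zeros are critical points of $\ep(u)$. By Sard's theorem all zeros are simple for almost every $\ep$. Thus the open set $\mathcal E$ of those $\ep$ for which there are exactly $K$ fixed points, all hyperbolic, accumulates at zero. Attracting and repelling points alternate, so $K=2k$. There are no other periodic points, because $P$ preserves orientation.

(c) The first hypothesis means that $\Ga$ carries a single point $a$ and a single point $r$. On a component of $\mathcal E$ the integer $j$ is constant, so by Lemma~\ref{lem:mon} the left endpoint $\ep'$ of the component is positive. For $\ep=\ep'$ some fixed point has $L=0$, since otherwise $\ep'\in\mathcal E$. By~\eqref{eq:exc}, the jumps of such fixed points lie in $[\alpha+\delta,\omega-\delta]$. Lemma~\ref{lem:ref} gives $\operatorname{dist}(a,r)<3e^{-\gamma/\ep}$ at $\ep'$, and hence on an adjacent interval in $\mathcal E$. We choose these intervals.

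Consider a sequence of cycles with $\ep$ in these intervals and with jump at $y_0\le(\alpha+\omega)/2$. By Lemma~\ref{lem:ref}, the cycles pass within $e^{-\gamma/\ep}$ of $a$, hence within $4e^{-\gamma/\ep}$ of $r$. By the same lemma, $y_0\ge\alpha+\delta'$ for a fixed $\delta'>0$. The case $y_0\ge(\alpha+\omega)/2$ is symmetric. So the cycles are canards.

Under the second hypothesis, \eqref{eq:H}, \eqref{eq:exc} and Lemma~\ref{lem:key} give $|\ep L|\ge c$ at every critical point of $L$. The basin of an attracting fixed point is an arc with $L>0$ at its ends and $L<0$ at the fixed point. So it contains a zero $u$ and a critical point $v$ of $L$. For the corresponding solutions,
\[
c\le|\ep L(u)-\ep L(v)|\le\max|f_{xx}|\int_{-\pi}^\pi|x_u(y)-x_v(y)|\,dy .
\]
The last integral is at most the area of the basin. Repelling cycles are treated in the same way.
\end{proof}

\section{Inflection points}\label{sec:infl}
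Here we prove Lemma~\ref{lem:key}. Shift $y$ so that $y_0=0$.

\subsection{The jump}
Let $z\in\Ga_0$ be the end of the last repelling branch of the contour, and $z'$ the beginning of the first attracting branch. Then $z$ is a repelling zero or a right fold, while $z'$ is an attracting zero or a left fold. In particular, $z\ne z'$.

Surround each point $\zeta$ of $M\cap\Ga_0$ by a \emph{box} $|x-\zeta|\le\eta$, $|y|\le\delta$, where $0<\delta\ll\eta\ll1$ are fixed. In the rest of the strip $|y|\le\delta$, and on the horizontal sides of the boxes, $|f|\ge c$. Let $Q$ be the first exit of the solution from the box of $z$, and $Q'$ its last entry into the box of $z'$. Then $y(Q),y(Q')\to0$. Changing the sign of $x$ if necessary, assume that $Q$ is on the top side.

\emph{We have $f>0$ on the whole arc $QQ'$.} Indeed, the solution moves up until it enters a box from below. If it never leaves this box, the entry point is $Q'$. Otherwise this is the box of a fold with $f_{xx}>0$, and the solution leaves through the top. By~\eqref{eq:fX}, $f/X$ is monotone inside the box. It is positive at the entry and at the exit, hence in between. The argument then repeats.

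\subsection{Derivatives with respect to the slow variable}
Let $U^+(x,y)$ and $U^-(x,y)$ be the initial and the final value on $\Ga$ of the solution through $(x,y)$. Then $U^-=P\circ U^+$, and both functions satisfy $fU_x+\ep U_y=0$. Where $f\neq0$, put
\[
n^\pm=\ep\,U^\pm_{yy}/U^\pm_y,\qquad S^\pm=\ep\,n^\pm_y-\tfrac12(n^\pm)^2 .
\]
Thus $S^\pm$ is $\ep^2$ times the Schwarzian derivative of $U^\pm$ in $y$. Since $\ep U_y^+=-f/X$, the chain rule gives
\begin{equation}\label{eq:chain}
n^--n^+=-L'\,f/X,\qquad S^--S^+=\bigl(L''-\tfrac12L'^2\bigr)(f/X)^2 .
\end{equation}
The reflection interchanges $n^+$ with $-n^-$, and $S^+$ with $S^-$.

The vertical analogues are $\nu=U^+_{xx}/U^+_x$ and $\sigma=\nu_x-\nu^2/2$. Differentiating $fU_x+\ep U_y=0$ in $x$, we find that $\dot\nu=-f_{xx}-f_x\nu$ and $\dot\sigma=-f_{xxx}-2f_x\sigma$ along solutions. Hence
\begin{equation}\label{eq:nu}
\nu=-\frac1X\int f_{xx}X\,dt,\qquad \sigma=-\frac1{X^2}\int f_{xxx}X^2\,dt,
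\end{equation}
where the integrals run from $\Ga$ to the given point. If $y\to0$ at this point, then by~\eqref{eq:H} the part $y\le-\delta$ contributes exponentially little to $\nu$ and $\sigma$.

Put $\kappa=\ep f_y/f$. Differentiating the same equation in $y$, and using $\ep\nu_y=-f\nu_x-f_{xx}-f_x\nu$, we get
\begin{equation}\label{eq:convert}
\begin{aligned}
n^+&=\kappa-f_x-f\nu,\\
S^+&=f^2\sigma+ff_{xx}-\tfrac12(f_x-\kappa)^2+\ep\kappa_y-\ep f_{xy}.
\end{aligned}
\end{equation}

On an arc $Q_1Q_2$ of a solution with $f>0$ we can interchange the roles of $x$ and $y$. The equation becomes $dy/dx=\ep h$, where $h=1/f$. Let $Y=\exp\int\ep h_y\,dx$, normalized by $Y(Q_1)=1$. The computation leading to~\eqref{eq:nu} now gives, for either superscript,
\begin{equation}\label{eq:transit}
\begin{aligned}
n(Q_1)&=Y(Q_2)\,n(Q_2)+\ep^2\int h_{yy}Y\,dx,\\
S(Q_1)&=Y(Q_2)^2S(Q_2)+\ep^3\int h_{yyy}Y^2\,dx .
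\end{aligned}
\end{equation}
We always have $|\partial_y^jh|\le Cf^{-j-1}$ for $j\le3$. In the box of a fold, $f$ is small and $f_y$ is bounded away from zero. So at the points of this box where $f>0$,
\begin{equation}\label{eq:signs}
h_{yy}=\frac{2f_y^2+O(f)}{f^3}\ge\frac c{f^3},\qquad
h_{yyy}=\frac{-6f_y^3+O(f)}{f^4}\ \text{ has the sign of }-f_y .
\end{equation}

\subsection{Leaving the repelling branch}
\begin{lemma}\label{lem:exit}
If $z$ is a simple zero and $\lambda=f_x(z,0,0)$, then $n^+(Q)\to-\lambda$ and $S^+(Q)\to-\lambda^2/2$.

Let $z$ be a fold, and let $b>0$ be the value of $f_{xx}f_y/2$ at it. Then along a subsequence $y(Q)/\ep^{2/3}\to T\in[-\infty,\infty)$, and the following holds.
\begin{enumerate}
\item[(1)] If $T\le0$, then $n^+(Q)/\ep^{1/3}$ has a limit in $[-\infty,0)$. The limit is finite if $T$ is finite.
\item[(2)] If $T$ is finite, then $S^+(Q)=2bT\ep^{2/3}+o\bigl(\ep^{2/3}+n^+(Q)^2\bigr)$.
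\item[(3)] If $T>0$, then the sequence is attached to $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be simple. In its box $f_x\ge\lambda/2$, so $X/X(Q)$ decays exponentially in backward fast time. On bounded intervals of fast time the solution tends to an orbit of the fast flow, along which $X$ is proportional to $f$. Dominated convergence in~\eqref{eq:nu} gives, at $Q$,
\begin{align*}
f\nu&\to-\int_z^{z+\eta}f_{xx}\,dx=\lambda-f_x,\\
f^2\sigma&\to-\int_z^{z+\eta}ff_{xxx}\,dx=\tfrac12f_x^2-ff_{xx}-\tfrac12\lambda^2.
\end{align*}
Substitute this into~\eqref{eq:convert}.

Now let $z$ be a fold. An affine change of $x$ does not affect $n^+$ and $S^+$, so we may assume that in the box
\[
f=x^2+by+O(\ep+|xy|+y^2+|x|^3),\qquad f_{xx}\ge1,\qquad f_y>0.
\]
By~\eqref{eq:fX}, once $f$ is positive on the solution, it stays positive up to $Q$.

\emph{Step 1: an intermediate point.} For $y\ge\ep^{2/3}$ we have $f\ge(x^2+b\ep^{2/3})/2$. Integrating $dy=\ep\,dx/f$ gives $y(Q)\le C\ep^{2/3}$, so $T<\infty$.

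For a large integer $K$, let $Q_K=(x_1,y_1)$ be the first point of the solution in the box at which $x\ge0$ and $f\ge K^2\ep^{2/3}$. After this point $x$ increases, whereas the repelling branch decreases. Hence $y_1\to0$. On the line $x=0$, $y\le C\ep^{2/3}$, we have $f<K^2\ep^{2/3}$. So at $Q_K$
\[
f=K^2\ep^{2/3},\qquad x_1\sim(K^2\ep^{2/3}-by_1)^{1/2},\qquad f_x\sim2x_1 .
\]
Points of the solution that precede $Q_K$ and have $y\to0$ also have $x\to0$. For $x\ge0$ this follows from $f\le K^2\ep^{2/3}$. For $x<0$ it follows because each line $x=-\eta'<0$ is a lower barrier near $y=0$.

On the arc $Q_KQ$ we have $f(x,y,\ep)\ge f(x,y_1,\ep)\ge K^2\ep^{2/3}+(x-x_1)^2/2$. Therefore $\int f^{-j}dx\le C(K\ep^{1/3})^{1-2j}$ for $1\le j\le4$. With~\eqref{eq:transit}, this gives
\begin{equation}\label{eq:tail}
\begin{aligned}
y(Q)-y_1&=O(\ep^{2/3}/K),\\
n^+(Q_K)&=\bigl(1+O(K^{-3})\bigr)\,n^+(Q)+O(\ep^{1/3}K^{-5}),\\
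S^+(Q_K)&=\bigl(1+O(K^{-3})\bigr)\,S^+(Q)+O(\ep^{2/3}K^{-7}),
\end{aligned}
\end{equation}
where the constants do not depend on $K$. Along a diagonal subsequence, $y_1/\ep^{2/3}\to T_K=T+O(1/K)$ for every $K$. If $T>0$, then $y_1>0$ for large $K$, and (3) follows. Below we always let $\ep\to0$ first and $K\to\infty$ afterwards.

\emph{Step 2: proof of (2).} Consider the arc from $y=-\delta$ to $Q_K$. Let $X_*\ge1$ be the maximum of $X/X(Q_K)$ on it, and let $I$ be the integral of $X/X(Q_K)$ over it in fast time. By~\eqref{eq:H}, the maximum is attained where $y\to0$. By Step~1, $f_x\to0$ on every bounded interval of fast time preceding this point. Hence $X_*=o(I)$. Now~\eqref{eq:nu} gives, at $Q_K$,
\[
-\nu\ge I-o(1),\qquad |\sigma|\le CX_*I+o(1)=o(\nu^2).
\]
Let $T$ be finite, and put $\xi_K=(K^2-bT_K)^{1/2}$. At $Q_K$ we have $f_x\sim2\xi_K\ep^{1/3}$, $\kappa\sim bK^{-2}\ep^{1/3}$ and $\ep\kappa_y\sim-\kappa^2$. The first formula of~\eqref{eq:convert} yields $f^2\sigma=o(\ep^{2/3}+(n^+)^2)$. The second yields
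\[
\frac{S^+-f^2\sigma}{\ep^{2/3}}\to2K^2-\frac12\Bigl(2\xi_K-\frac b{K^2}\Bigr)^2-\frac{b^2}{K^4}=2bT+O(1/K).
\]
Together with~\eqref{eq:tail}, this proves (2).

\emph{Step 3: a bound for $\nu$.} Consider the curve $x=\frac12\sqrt{-by}$, where $-\delta\le y\le-C_1\ep^{2/3}$ and $C_1$ is large. On it $f\le by/2$, which is less than $\ep$ times the slope of the curve. So solutions cross it only downwards.

Suppose that our solution is above the curve at $y'\le y_1$, where $y'\to0$. Then it is above the curve on all of $[-\delta,y']$, and there $f_x\ge x\ge\frac12\sqrt{-by'}$. By~\eqref{eq:nu},
\begin{equation}\label{eq:nubound}
|\nu(y')|\le C/\sqrt{-y'} .
\end{equation}

\emph{Step 4: proof of (1).} If $T=-\infty$, then $x_1\sim\sqrt{-by_1}\gg\ep^{1/3}$, and~\eqref{eq:nubound} applies at $Q_K$. By~\eqref{eq:convert}, $n^+(Q_K)\sim-2x_1$. Hence $n^+(Q)/\ep^{1/3}\to-\infty$.

Let $-\infty<T\le0$. In the variables $\xi=x/\ep^{1/3}$, $\tau=y/\ep^{2/3}$, the equation tends to $\xi'=\xi^2+b\tau$. The solutions of the limit equation are $-w'/w$, where $w''+b\tau w=0$. One of them is
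\[
\xi_*(\tau)=b^{1/3}\Ai'(-b^{1/3}\tau)/\Ai(-b^{1/3}\tau).
\]
Since $\Ai>0>\Ai'$ on $[0,\infty)$, it is defined and negative on a neighborhood of $(-\infty,0]$. A solution lying above $\xi_*$ extends to $\tau=-\infty$. By the asymptotics of the Airy functions, it is equivalent to $+\sqrt{-b\tau}$ there.

For large $K$ this applies to the solution $\xi$ with $\xi(T_K)=\xi_K$. Our rescaled solutions converge to $\xi$ on compact subsets of $(-\infty,T_K]$. Hence~\eqref{eq:nubound} holds at each fixed large negative $\tau$. So $\ep^{1/3}\nu$ converges along a subsequence to a solution of $v'=-2-2\xi v$ that is bounded at $-\infty$. The only such solution is $v=-2/(\xi-\xi_*)$, because the nonzero solutions of the homogeneous equation are unbounded. Therefore
\[
\frac{n^+(Q_K)}{\ep^{1/3}}\to\frac b{K^2}-2\xi_K+\frac{2K^2}{\xi_K-\xi_*(T_K)}=2\xi_*(T)+O(1/K).
\]
By~\eqref{eq:tail}, $n^+(Q)/\ep^{1/3}\to2\xi_*(T)<0$.
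\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}
The reflection of Lemma~\ref{lem:exit} describes $n^-(Q')$ and $S^-(Q')$. If $z'$ is a fold, put $T'=\lim y(Q')/\ep^{2/3}\in(-\infty,\infty]$; the role of $T$ is then played by $-T'$. Call the jump \emph{late} if $z$ is a fold and $T>0$. Call it \emph{early} if $z'$ is a fold and $T'<0$.

\emph{Case 1: the jump is neither late nor early.} Then $n^+(Q)\le-c\ep^{1/3}$ and $n^-(Q')>0$. We claim that $\int h_{yy}Y\,dx\ge-C$ on $QQ'$.

This arc consists of pieces outside the boxes, separated by complete crossings of boxes of folds. On each outer piece $|h_{yy}|\le C_0$, and $Y$ changes by a factor $1+O(\ep)$. On a crossing the integrand is positive by~\eqref{eq:signs}. Consider the part $\eta'\le x-\zeta\le\eta$ of the crossing, where $\zeta$ is the fold. Since $y\to0$, we can fix $\eta'$ so small that $\int h_{yy}\,dx>4\pi C_0$ over this part. On it, $Y$ also changes by a factor $1+O(\ep)$. Thus every crossing outweighs the outer piece that follows it. Only the first outer piece remains, and there $Y=1+O(\ep)$. This proves the claim.

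By~\eqref{eq:transit}, $n^-(Q)\ge-C\ep^2>n^+(Q)$. By~\eqref{eq:chain}, $L'(u)<0$. So this case does not occur in (i). It also proves (ii): for small $\eta$ the point $w$ lies on $QQ'$, and a change of the sign of $x$ reverses the signs of both $f(w)$ and $L'$.

\emph{Case 2: the jump is late and $L'(u)=0$.} By Lemma~\ref{lem:exit}(3), the sequence is attached to the right fold $z$. By~\eqref{eq:chain}, $n^+(Q)=n^-(Q)$, and we have to show that $S^-(Q)<S^+(Q)$.

On $QQ'$ we have $y\ge T\ep^{2/3}/2$. For such $y$, $f$ is negative on the horizontal line through any left fold with $f_{xx}>0$. Hence $QQ'$ crosses only boxes of right folds. In particular, it does not cross the box of $z'$, so it makes less than one turn. In the boxes it crosses, $f\ge c\bigl((x-\zeta)^2+\ep^{2/3}\bigr)$, and $h_{yyy}<0$ by~\eqref{eq:signs}. It follows that $y(Q')=O(\ep^{2/3})$ and $\log Y=O(1)$, and~\eqref{eq:transit} gives
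\[
n^-(Q)=Y(Q')\,n^-(Q')+O(\ep^{1/3}),\qquad S^-(Q)\le Y(Q')^2S^-(Q')+C\ep^3 .
\]

Suppose that $z'$ is a simple zero. Then $n^-(Q)=O(1)$ and $S^-(Q)\le-c$. Since $n^+(Q)=n^-(Q)$, Lemma~\ref{lem:exit}(2) gives $S^+(Q)=o(1)$. So $S^-(Q)<S^+(Q)$.

Suppose that $z'$ is a fold. Then $0<T\le T'<\infty$. By the reflected lemma, $n^-(Q')=O(\ep^{1/3})$ and $S^-(Q')\le-c\ep^{2/3}$. Hence $S^-(Q)<0$ and $n^+(Q)=n^-(Q)=O(\ep^{1/3})$. Lemma~\ref{lem:exit}(2) now gives $S^+(Q)\sim2bT\ep^{2/3}>0$.

In both situations $L''(u)<0$.

\emph{Case 3: the jump is early and $L'(u)=0$.} This is the reflection of Case~2. The reflection replaces $P$ by $u\mapsto-P^{-1}(-u)$, and so turns maxima of $L$ into minima. Thus the sequence is attached to the left fold $z'$, and $L''(u)>0$. \qed

\section{Other slow curves}\label{sec:gaps}
\begin{proof}[Proof of Theorem~\ref{thm:gaps}(a)]
Let $P$ be the return map of a regular circle. Divide this circle into attracting and repelling arcs as in section~\ref{sec:count}. By Lemma~\ref{lem:trap}, $P$ maps each closed attracting arc into an $o(1)$-neighborhood of an attracting point. As in~\eqref{eq:H}, $P'\to0$ uniformly on this arc. So a periodic orbit that meets an attracting arc stays in attracting arcs and is hyperbolic, and each attracting arc contains at most one periodic point.

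Suppose that two such cycles follow the same component of the attracting part of $M$. By Lemma~\ref{lem:trap} they follow the same branches afterwards. So they meet the same attracting arc, and hence coincide. The same arguments apply to $P^{-1}$ and the repelling arcs. Finally, $M$ with the folds removed has $2N+N_0$ components.
\end{proof}

For $m\ge1$ consider the following nonresonance condition, which is void for $m=1$.
\begin{itemize}
\item[(R)] For every $\gamma>0$ and all sufficiently small $\ep$, at most one gap $G$ satisfies $\rho_G(\ep)<e^{-\gamma/\ep}$.
\end{itemize}

\begin{lemma}\label{lem:tame}
Assume (R). Let $\ep\to0$ be a sequence along which $\rho_G(\ep)$ is smallest for one and the same gap $G_0$. Then it is tame for $\Ga=\Ga_{G_0}$.
\end{lemma}
\begin{proof}
For the other gaps, $\ep\log\rho_G\to0$. Given a sequence of solutions, pass to a subsequence that has a jump over each block separately. By Lemma~\ref{lem:ref}, it cannot be stable just before a gap $G\ne G_0$ and unstable just after it. So once it is stable over a part of a block, it is stable over all the following blocks.
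\end{proof}

\begin{lemma}\label{lem:ae}
For almost every $\mu$, the system with $f_\mu$ satisfies (B) and (R).
\end{lemma}
\begin{proof}
Each of the finitely many sums in (B) is strictly monotone in the parameter $\mu_i$ of any one block. So it vanishes only on a null set.

For (R), restrict $\mu$ to a cube. Let $\theta=a_i-r_j\in\bbR$ be one of the phases of a gap $G$, defined by continuous lifts. Let $\mu_G$ and $\chi_G$ be the parameter and the function in~\eqref{eq:family} that belong to $G$, and let $\Ga_G=\Ga_{y_G}$. The phase does not depend on the parameters of the other gaps, and
\[
\frac{\partial\theta}{\partial\mu_G}=\frac1\ep\int\chi_G\,f_\mu\,\frac{X(y_G)}{X(y)}\,dy .
\]
Here the integrand is taken along the solution through $a_i$ for $y<y_G$, and along the solution through $r_j$ for $y>y_G$. It has constant sign and is supported in a compact part of the gap. Hence
\begin{equation}\label{eq:phase}
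c/\ep\le|\partial\theta/\partial\mu_G|\le C/\ep .
\end{equation}
So, for fixed $\ep$ and any $\beta>0$, the values of $\mu_G$ with $\operatorname{dist}(\theta,2\pi\bbZ)<\beta$ have measure at most $C\beta$.

The solution defining $a_i$ follows an attracting branch up to the gap. Along it, $X(y_G)/X(y)\le e^{o(1)/\ep}$ uniformly in $y$ and $\mu$. The same holds for the solution defining $r_j$. The analogue of~\eqref{eq:deps} then gives $|\partial_\ep\theta|\le e^{o(1)/\ep}$.

Fix $\gamma>0$ and two phases belonging to different gaps. For a large integer $\ell$, choose in $[1/(\ell+1),1/\ell]$ an $e^{-3\gamma\ell/2}$-net with at most $e^{3\gamma\ell/2}$ points. Suppose that both phases are within $e^{-\gamma/\ep}$ of $2\pi\bbZ$ for some $\ep$ in this segment. Then both are within $2e^{-\gamma\ell}$ of $2\pi\bbZ$ at a point of the net. The set of such $\mu$ has measure at most $Ce^{3\gamma\ell/2}e^{-2\gamma\ell}$, which is summable in $\ell$. Apply the Borel--Cantelli lemma to all pairs of phases and to $\gamma=1,\frac12,\frac13,\dots$
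\end{proof}

Every sequence $\ep\to0$ has a subsequence as in Lemma~\ref{lem:tame}. So Lemmas~\ref{lem:tame} and~\ref{lem:ae} and Proposition~\ref{prop:count} prove Theorem~\ref{thm:gaps}(b).

\section{Three duck farms}\label{sec:farms}
In this section $M$ is a union of ovals, with $f<0$ inside them and $f>0$ outside. The lower half of each oval is attracting, and the upper half is repelling.

\subsection{The bound is attained}
We prove Theorem~\ref{thm:gaps}(c). Put $k=N-m+1$. Place ovals $O_1,\dots,O_k$ from bottom to top in disjoint horizontal bands. Let their projections be $[-d_j,d_j]$, where $1>d_1>\dots>d_k>0$. Add $m-1$ ovals with disjoint projections in $(1,3)$. All ovals are taken to avoid the circle $x=\pi$.

Let $A_j$ and $R_j$ be the attracting and repelling halves of $O_j$. For $j\ge2$, a solution following $A_j$ passes to $A_1$ at $y=d_j$. In backward time, a solution following $R_j$ passes to $R_{j-1}$ at $y=-d_j$. For $2\le j\le k$ put
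\[
C_j^+=\sum_{i<j}\int_{-d_i}^{-d_{i+1}}f_x\big|_{R_i}\,dy,\qquad
C_j^-=B-\int_{d_j}^{d_1}f_x\big|_{A_1}\,dy,
\]
where $B$ is the integral of $|f_x|\,dy$ along the attracting halves of the additional ovals. The increments of these two sequences come from disjoint $y$-intervals. So, multiplying $f$ by a positive function of $y$, we can arrange that
\begin{equation}\label{eq:stairs}
C_2^+<C_2^-<C_3^+<\dots<C_k^+<C_k^- .
\end{equation}
We can also make the integrals of $|f_x|\,dy$ along each $A_j$ over $[0,d_k]$, and along each $R_j$ over $[-d_k,0]$, larger than $C_k^-$. For $k=1$ nothing is required. These inequalities persist for small $\mu$. Fix such a $\mu$ satisfying (B) and (R).

On $\Ga_0$ mark points $w_1<\dots<w_{2k}$, with $w_{2j-1}$ inside $O_j$ and $w_{2j}$ just above it. The value of $P(u)-u$ on the solution through $w_i$ is $\Delta_i=U^-(w_i)-U^+(w_i)$. We estimate these values along a tame sequence.

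Let $j\ge2$. For any small $\delta$, the solutions through $w_{2j-1}$ and $w_{2j}$ are at a distance bounded below at $y=d_j-\delta$. At $y=d_j+\delta$ both tend to the same lift of $A_1$, and their distance is at least $ce^{-C\delta/\ep}$. By~\eqref{eq:H}, the image of $[w_{2j-1},w_{2j}]$ under $U^-$ has length $e^{-(C_j^-+o(1))/\ep}$. Its image under $U^+$ is exponentially smaller, by the condition on $R_j$. The arc $[w_{2j-2},w_{2j-1}]$ is treated in the same way in backward time. Hence
\[
\Delta_{2j-1}-\Delta_{2j-2}=-e^{-(C_j^++o(1))/\ep},\qquad
\Delta_{2j}-\Delta_{2j-1}=e^{-(C_j^-+o(1))/\ep}.
\]
The solutions through $w_1$ and $w_2$ come from the same lift of $R_1$ and go to neighboring lifts of $A_1$. So $\Delta_2-\Delta_1\to2\pi$. Put $\Lambda=\Delta_{2k}-e^{-C_*/\ep}$ with a large constant $C_*$. By~\eqref{eq:stairs}, $\Delta_i>\Lambda$ for even $i$, and $\Delta_i<\Lambda$ for odd $i$. If $\Lambda\in2\pi\bbZ$, then $P$ has at least $2k$ fixed points, for this $\ep$ and for all nearby values.

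It remains to find such $\ep$. Let $\theta=a-r$ be the phase of the gap of $\Ga$. By Lemma~\ref{lem:ref}, there is $\gamma>0$ such that $\operatorname{dist}(\Lambda-\theta,2\pi\bbZ)=O(e^{-2\gamma/\ep})$ along tame sequences. The phase is continuous and tends to $+\infty$: solutions cross $x=\pi$ only upwards, and make at least $c/\ep$ turns in the gap. So for all large integers $j$ there is an $\ep$-segment on which $(\theta-2\pi j)e^{\gamma/\ep}$ has range $[-\frac12,\frac12]$. By (R) and Lemma~\ref{lem:tame}, sequences from these segments are tame. Hence $\Lambda$ crosses $2\pi\bbZ$ on all but finitely many of the segments. \qed

\subsection{Two resonant gaps}
Let a single oval lie over a block $[\alpha,\omega]$. Let $\Pi$ be the transition map between the chosen circles in the gaps to its left and right. Denote by $I^+(y)$ the integral of $f_x\,dy$ along the repelling half over $[\alpha,y]$, and by $I^-(y)$ the integral of $|f_x|\,dy$ along the attracting half over $[y,\omega]$. The function $\varphi=I^-\circ(I^+)^{-1}$ is decreasing. It is the release map of~\cite{SS} in another coordinate, and the next lemma is a version of their approximation lemma.

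Fix a compact interval $D\subset(0,I^+(\omega))$. Define $r$ and $a$ by the solutions through the repelling point over $\omega-\delta$ and the attracting point over $\alpha+\delta$. Here $\delta$ is so small that $(I^+)^{-1}(D)\subset(\alpha+\delta,\omega-\delta)$.

\begin{lemma}\label{lem:oval}
Uniformly in $s\in D$,
\begin{align*}
\Pi(r\pm e^{-s/\ep})&\equiv a\mp e^{-(\varphi(s)+o(1))/\ep}\pmod{2\pi},\\
\ep\log\Pi'(r\pm e^{-s/\ep})&=s-\varphi(s)+o(1).
\end{align*}
\end{lemma}
\begin{proof}
Fix $y\in(\alpha+\delta,\omega-\delta)$ and a point of $\Ga_y$ inside the oval. It lies below the solution through $r$ and above the solution through $a$. Apply~\eqref{eq:H} to the two segments of $\Ga_y$ joining it to these solutions. We find that its trajectory starts at $r-e^{-(I^+(y)+o(1))/\ep}$ and ends at $a+e^{-(I^-(y)+o(1))/\ep}$. For a point outside the oval both signs are reversed.

The solution from $r\pm e^{-s/\ep}$ is squeezed between such trajectories, with $y$ arbitrarily close to $(I^+)^{-1}(s)$. This gives the first formula, and shows that the jump is at $(I^+)^{-1}(s)$. The second formula follows from~\eqref{eq:H}.
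\end{proof}

For the function $f=\frac32-\cos x-\cos y$ from the family of~\cite{GI}, symmetry gives $\varphi(s)=A-s$, where $A=I^+(\omega)$. Multiplying $f$ by a positive function that equals $1$ away from a compact piece of the attracting half, we can obtain
\begin{equation}\label{eq:psi}
\varphi(s)=A-s+\psi(s)
\end{equation}
for any smooth, $C^1$-small $\psi$ with compact support in $(0,A)$.

\begin{proof}[Proof of Theorem~\ref{thm:many}(a)]
Start with $f=\frac32-\cos x-\cos2y$, which has two equal symmetric ovals. Modify the first one as in~\eqref{eq:psi}. Then $\varphi_2\circ\varphi_1(s)-s=-\psi(s)$. Choose $\psi$ so that this difference has alternating nonzero signs at points $s_0<\dots<s_l$. This persists in a neighborhood $\mathcal U$ of the system.

Fix $y'<y''$ inside the first block with $I^+(y')<s_0$ and $I^+(y'')>s_l$. Fix marks on $\Ga_{y'}$ and $\Ga_{y''}$, and shrink $\mathcal U$ so that these choices serve for all its systems. Let $\mathcal U_j\subset\mathcal U$ consist of the systems that have, for some $\ep<1/j$, at least $l$ hyperbolic one-turn cycles meeting the open repelling arc of $\Ga_{y'}$ and the open attracting arc of $\Ga_{y''}$. The set $\mathcal U_j$ is open. We show that it is dense in $\mathcal U$.

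Take a system in $\mathcal U$, and vary only the two gap parameters in~\eqref{eq:family}. By~\eqref{eq:phase}, for every small $\ep$ there is $\mu=O(\ep)$ for which both phases lie in $2\pi\bbZ$. Lemma~\ref{lem:oval} holds uniformly in $\mu$, since the perturbation is confined to compact parts of the gaps. Applying it to the two ovals in turn, we get
\[
P(r+e^{-s/\ep})\equiv r+e^{-(\varphi_2\circ\varphi_1(s)+o(1))/\ep},\qquad s_0\le s\le s_l .
\]
So the displacement changes sign at least $l$ times, and the resulting cycles meet the required arcs. The derivative of $P$ in a gap parameter does not vanish. By Sard's theorem, as in section~\ref{sec:count}, an arbitrarily small further change of this parameter makes all fixed points hyperbolic. Thus $\mathcal U_j$ is dense.

The set $\bigcap_j\mathcal U_j$ is residual in $\mathcal U$. For each of its systems, the cycles found persist on intervals of $\ep$ accumulating at zero. They are canards by Lemma~\ref{lem:trap} and its reflection.
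\end{proof}

\subsection{Non-integer rotation numbers}
We prove Theorem~\ref{thm:many}(b). In~\eqref{eq:psi} take $\psi=0$ on $[0,A/3]$ and $\psi(A/2)=0\ne\psi'(A/2)$. Let $\psi$ have alternating nonzero signs at points $s_0<\dots<s_l$ of $(3A/4,A)$. Write $\Phi=\varphi\circ\varphi$. Then:
\begin{itemize}
\item the fixed point $s_*$ of $\varphi$ satisfies $\Phi'(s_*)\neq1$;
\item $s_*<s_0$, and the numbers $\Phi(s_i)-s_i$ have alternating nonzero signs.
\end{itemize}
These two conditions are open. Take any system satisfying them, and fix $\bar s\in(s_l,I^+(\omega))$. We use Lemma~\ref{lem:oval} with $\Pi=P$ and with $D$ a neighborhood of $[\varphi(\bar s),\bar s]$. Put $J_s=[r-e^{-s/\ep},r+e^{-s/\ep}]$, and call $-\ep\log\operatorname{dist}(u,r)$ the \emph{depth} of a point $u\in\Ga$.

Let $p/q$ be in lowest terms, $q\ge2$. We will find a sequence $\ep\to0$ along which
\begin{equation}\label{eq:goal}
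P^q(r+e^{-s/\ep})\equiv r+e^{-(\Phi(s)+o(1))/\ep},\qquad s_0\le s\le s_l,
\end{equation}
and the arcs $P^j(J_{s_0})$, $0<j<q$, do not meet $J_{s_0}$.

For $q=2$ choose $\ep$ with $a\equiv r$, which is possible because the phase tends to infinity. Both properties follow from Lemma~\ref{lem:oval}. This is the argument of~\cite{SS}.

Let $q\ge3$. By Lemma~\ref{lem:mon} and continuity, there is a sequence $\ep\to0$ with $P^q(r)-r\in2\pi(p+q\bbZ)$. Then the rotation number is $p/q\bmod1$, and every periodic point has least period $q$. Put $u_j=P^j(r)$. We may assume that the depths of $a$ and of all $u_j$ have limits in $[0,\infty]$.

\emph{The limit depth $s_a$ of $a$ equals $s_*$.} If $s_a<s_*$, take $s\in(s_a,s_*)$ close to $s_*$. By Lemma~\ref{lem:oval}, $P$ maps the closed complement of $J_s$ into the $e^{-s_*/\ep}$-neighborhood of $a$. This neighborhood lies in the same complement, so $P$ has a fixed point. If $s_a>s_*$, then $P^2(r+e^{-s/\ep})\equiv r+e^{-(\Phi(s)+o(1))/\ep}$ for $s$ near $s_*$. As $\Phi(s)-s$ changes sign at $s_*$, the map $P^2$ has a fixed point. Both conclusions contradict $q\ge3$.

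Let $s_*<s\le\bar s$. Since $\varphi(s)<s_*=s_a$, the ends of $P(J_s)$ are the points $r\mp e^{-(\varphi(s)+o(1))/\ep}$, and $P(J_s)$ is the long arc between them. In particular, it does not meet $J_s$. Next, $P^2(J_s)$ is the short arc with ends $a\pm e^{-(\Phi(s)+o(1))/\ep}$. As $u_2\in P^2(J_{\bar s})$ and $\Phi$ increases, the following statement holds for $j=2$.
\begin{itemize}
\item[$(*_j)$] The limit depth of $u_j$ is at least $s_*$. For $s_*<s<\bar s$, the arc $P^j(J_s)$ is the short arc with ends $u_j\pm e^{-(\Phi(s)+o(1))/\ep}$.
\end{itemize}

Assume $(*_j)$ for some $j<q$. Suppose that the limit depth of $u_j$ exceeds $s_*$. Choose $s>s_*$ so close to $s_*$ that $s$ and $\Phi(s)$ are different and both are smaller than this limit. Then $P^j(J_s)$ either contains $J_s$ or is contained in it. So $P^j$ has a fixed point, which is impossible.

Hence the limit depth of $u_j$ equals $s_*$. Since $\Phi(s)>s_*$, the same is true of all points of $P^j(J_s)$, and this arc does not meet $J_s$. By Lemma~\ref{lem:oval}, $\ep\log P'=o(1)$ on it, and $\operatorname{dist}(u_{j+1},a)=e^{-(s_*+o(1))/\ep}$. This gives $(*_{j+1})$. As $u_q\equiv r$, the statement $(*_q)$ yields~\eqref{eq:goal}; the convergence is uniform in $s$ by monotonicity.

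By~\eqref{eq:goal}, the displacement of $P^q$ changes sign at least $l$ times between the depths $s_0$ and $s_l$. The resulting periodic points have least period $q$ and lie on different orbits, because $P^j(J_{s_0})$ does not meet $J_{s_0}$ for $0<j<q$. The sign changes and the disjointness persist under a small change of $\ep$. By Lemma~\ref{lem:mon}, $\partial_\ep P^q<0$. So Sard's theorem gives an arbitrarily close interval of $\ep$ on which all these cycles are hyperbolic. On their first turn they jump over $(I^+)^{-1}([s_0,s_l])$, so they are canards. \qed

\begin{thebibliography}{99}
\bibitem{D1} P.~De Maesschalck, F.~Dumortier, R.~Roussarie, Canard-cycle transition at a fast--fast passage through a jump point, \emph{C. R. Math. Acad. Sci. Paris} \textbf{352} (2014), 27--30.
\bibitem{D2} P.~De Maesschalck, F.~Dumortier, R.~Roussarie, Canard cycle transition at a slow--fast passage through a jump point, \emph{C. R. Math. Acad. Sci. Paris} \textbf{352} (2014), 317--320.
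\bibitem{GI} J.~Guckenheimer, Yu.~S.~Ilyashenko, The duck and the devil: canards on the staircase, \emph{Mosc. Math. J.} \textbf{1} (2001), 27--47.
\bibitem{HJ} R.~Huzak, H.~Jard\'on-Kojakhmetov, Slow-fast torus knots, arXiv:2103.05989.
\bibitem{L} N.~G.~Lloyd, A note on the number of limit cycles in certain two-dimensional systems, \emph{J. London Math. Soc.} \textbf{20} (1979), 277--286.
\bibitem{MR} E.~F.~Mishchenko, N.~Kh.~Rozov, \emph{Differential Equations with Small Parameters and Relaxation Oscillations}, Plenum Press, New York, 1980.
\bibitem{S1} I.~V.~Schurov, Ducks on the torus: existence and uniqueness, \emph{J. Dyn. Control Syst.} \textbf{16} (2010), 267--300.
\bibitem{S2} I.~V.~Schurov (Shchurov), Canard cycles in generic fast-slow systems on the torus, \emph{Trans. Moscow Math. Soc.} (2010), 175--207.
\bibitem{S3} I.~V.~Schurov, Duck farming on the two-torus: multiple canard cycles in generic slow-fast systems, arXiv:1008.0133.
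\bibitem{SS} I.~Schurov, N.~Solodovnikov, Duck factory on the two-torus: multiple canard cycles without geometric constraints, arXiv:1405.3251.
\bibitem{T} A.~N.~Tikhonov, Systems of differential equations containing small parameters in the derivatives, \emph{Mat. Sb.} \textbf{31(73)} (1952), 575--586.
\end{thebibliography}
\end{document}
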